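\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\red}{\operatorname{red}}

\title{Automorphism groups of $p$-cyclic covers of the affine line with given conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. For every $m$ prime to $p$ we determine the groups which occur as the full automorphism group of a curve $W^p-W=f(X)$ of genus at least $2$, with $f\in k[X]$ of degree $m$. We prove that each of them also occurs for some $f\in\F_p[X]$ of the same degree. In particular this answers a question of Lehr and Matignon. We also show that the corresponding strata in the moduli space of curves are irreducible, and we compute their dimensions.

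The proofs rest on a normal form for the covers which are invariant under a given finite group of translations.
\end{abstract}

\section{Introduction}

The $p$-cyclic \'etale covers of the affine line over $k$ are the curves $C_f:W^p-W=f(X)$ with $f\in k[X]$. They appear in the stable reduction of $p$-cyclic covers of the $p$-adic projective line, where the monodromy group acts on them. It is therefore natural to ask which automorphism groups they can have in a given genus. One may take $f$ \emph{reduced}, i.e.\ with no exponent divisible by $p$. Its degree $m$ is then the \emph{conductor}, and the genus is $g=(m-1)(p-1)/2$. We assume $g\ge2$.

Stichtenoth \cite{St} showed that, with explicit exceptions, $\Aut_kC_f$ is the inertia group $G_\infty(f)$ of the point at infinity. Lehr and Matignon \cite{LM} bounded the wild inertia group $G_{\infty,1}(f)$ in terms of $m$. Their main theorem says that, when $f$ and $m$ vary, $G_{\infty,1}(f)$ runs through the class $C_1$ of $p$-groups having a normal subgroup of order $p$ with elementary abelian quotient. It does not say which groups go with which conductor, and it does not concern the tame part. They end by asking for realizations over $\F_2$. For instance, they realize $D_8$ with the least possible conductor $25$ over $\F_{16}$, but over $\F_2$ only with conductor $41$ (see also \cite[\S6.1]{Leiden}).

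Later work has dealt with very large groups or with special cases. Matignon and Rocher \cite{MR,Ro} studied $p$-groups of order greater than $2pg/(p-1)$ acting on arbitrary curves. For $p=2$, Yamaguchi and Harashita \cite{YH} computed the reduced automorphism groups of the curves $C_f$ of genus at most $6$. For $p>2$, Tafazolian and Kazemifard \cite{TK} found the genera in which $\Aut_kC_f=\Z/p\Z$ is possible, with examples over $\F_p$. Here we give the answer for all $p$, all conductors and all groups.

Call an integer $j\ge1$ \emph{quadratic} if $j=1$ or $j=1+p^i$ with $i\geq0$. Call a reduced polynomial quadratic if all its exponents are. The quadratic polynomials give the well-known curves of \cite{vdGvdV,BHM,LM}, and the main problem concerns the other ones. We start with the wild part.

\begin{theorem}\label{t1}
Let $G\in C_1$ have order $p^{n+1}$. Put $h_0=7,5,3$ according as $p=2$, $p=3$, $p\geq5$. The following are equivalent.

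a) $G\simeq G_{\infty,1}(f)$ for a non-quadratic $f\in k[X]$ of conductor $m$.

b) $G\simeq G_{\infty,1}(f)$ for a non-quadratic $f\in\F_p[X]$ of conductor $m$.

c) $m=1+(h-1)p^n$ for an integer $h$ such that
\begin{itemize}
\item $h\ge h_0$ and $p\nmid h$, if $p=2$ or $G$ has exponent $p$;
\item $h=p$, or $h>p$ and $p\nmid h$, if $p>2$ and $G$ has exponent $p^2$.
\end{itemize}
\end{theorem}

To describe the whole group, fix $m$ and define a \emph{type} to be a triple $\tau=(d,V,\xi)$, taken up to isomorphism, where
\begin{itemize}
\item $d$ divides $(p-1)m$; we write $\F_p(\mu_d)=\F_q$ and $q=p^e$;
\item $V$ is a finite $\F_q$-vector space, of order $p^n$;
\item $\xi\in H^2(V,\F_p)$ satisfies $\zeta^*\xi=\zeta^m\xi$ for all $\zeta\in\mu_d$.
\end{itemize}
Let $G_\xi$ be the central extension of $V$ by $\F_p$ with class $\xi$. Put $\Gamma_\tau=G_\xi\rtimes\mu_d$, where $\zeta$ acts by $\zeta$ on $V$ and by $\zeta^m$ on $\F_p$. Every $f$ of conductor $m$ has a type $\tau$, and $G_\infty(f)\simeq\Gamma_\tau$. The types are easily listed (Lemma \ref{types}), and the question is which of them occur.

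Let $\omega$ be the commutator form of $G_\xi$. For $p>2$ let $\lambda:V\to\F_p$ be its $p$-th power map, and for $p=2$ put $\lambda=0$. When $m=1+(h-1)p^n$ with $h$ an integer, put
$$J=\{j\ :\ 1\le j\le h,\ \ p\nmid j,\ \ j\equiv h \bmod d\}.$$
If $d>1$ and $\omega\ne0$, there is a unique $i\in\{0,e/2\}$ with $m\equiv1+p^i\bmod d$. For $d>1$, let $d^*$ be the greatest common divisor of the integers
$$(p-1)h,\qquad h-j\ \ (j\in J),\qquad q-1\ \ (\text{if }n>0),\qquad h-1-p^i\ \ (\text{if }\omega\neq0).$$
It is a multiple of $d$.

\begin{theorem}\label{t2} Fix the conductor $m$.

a) Quadratic polynomials exist only if $m=1+p^s$. Their types have $n=2s$ and $\omega$ non-degenerate, and are determined by $d$. The values of $d$ are the numbers $\gcd((p-1)m,\,p^t-1)$ with $0\le t\le s$, where $t<s$ if $p=2$.

b) A type is the type of a non-quadratic polynomial if and only if the following three conditions hold.
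\begin{itemize}
\item[\rm(T1)] $m=1+(h-1)p^n$ for an integer $h\ge3$. If $\lambda=0$ then $p\nmid h$. If $\lambda\ne0$ then $h=p$, or $h>p$ and $p\nmid h$.
\item[\rm(T2)] $\lambda\ne0$, or $J$ contains a non-quadratic integer.
\item[\rm(T3)] If $d>1$ then $d^*=d$. If $d=1$ then $h>3$ or $\omega\ne0$.
\end{itemize}

c) Every type which occurs is the type of some $f\in\F_p[X]$ of degree $m$.

d) For every type which occurs, the curves of this type form an irreducible constructible subset of $M_g$. In case a) its dimension is $\lfloor s/e\rfloor$ for $p>2$ and $\lfloor (s-1)/e\rfloor$ for $p=2$. In case b) it is $n/e+|J|-1$ for $d>1$ and $n+|J|-2$ for $d=1$.
\end{theorem}

The full automorphism groups in conductor $m$ are thus the groups $\Gamma_\tau$ given by a) and b), with one modification. If $m\mid p+1$, the type with $d=(p-1)m$ corresponds to the single curve $C_{X^m}$, whose larger group is recalled in Theorem \ref{stich}.

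Several ingredients come from earlier work. That the solutions of a central embedding problem differ by Artin--Schreier classes of the base goes back to Witt \cite{Wi}. This fact is used to vary conductors in \cite{Pr}, and it lies behind the modifications of covers in \cite{LM}. A cohomological description of one-point covers is given in \cite{KT}. The polynomial $B$ of \S\ref{snf} and the exponent $r^-$ of \S\ref{str} are taken from \cite[\S4.5 and \S4.1]{LM}.

\section{Notations}

\begin{itemize}
\item $F$ is the Frobenius map $x\mapsto x^p$, and $\wp=F-\mathrm{Id}$.

\item We write $f\sim f_1$ if $f-f_1\in\wp k[X]$. Each class contains a unique reduced polynomial $\red(f)$, which has no constant term. An additive polynomial is equivalent to a multiple of $X$. The words conductor, quadratic and type, applied to $f$, refer to $\red(f)$.

\item $\rho$ is the automorphism $(X,W)\mapsto(X,W+1)$ of $C_f$.

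\item $V_f=\{v\in k: f(X+v)\sim f(X)\}$.

\item For $\zeta\in k^\times$, we call $f$ \emph{$\zeta$-homogeneous} if $f(\zeta X)\sim cf(X)$ for some $c\in\F_p^\times$. If $f$ has conductor $m$, then $c=\zeta^m$.

\item Let $V$ be a finite $\F_p$-vector space. For $p>2$, the map $\xi\mapsto(\omega,\lambda)$ identifies $H^2(V,\F_p)$ with the group of pairs consisting of an alternating form and a linear form. For $p=2$, squaring in $G_\xi$ defines a quadratic form $Q$ with polar form $\omega$, and $\xi\mapsto Q$ identifies $H^2(V,\F_2)$ with the group of quadratic forms.
\end{itemize}

\section{Review of Stichtenoth's results. Types}\label{srev}

We use the following theorem of Stichtenoth \cite{St}, in the form given in \cite[Theorem 3.1, Proposition 3.3, Corollary 3.4]{LM}. For the exceptional groups see also \cite[\S12.1]{HKT}.

\begin{theorem}\label{stich}
Let $f,f_1$ be reduced of degree $m$, with $g\ge2$.

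i) $G_\infty(f)$ consists of the maps $X\mapsto aX+b$, $W\mapsto cW+P(X)$ with $a\in k^\times$, $b\in k$, $c\in\F_p^\times$, $P\in k[X]$ and $f(aX+b)-cf(X)=\wp P$.

ii) $C_f\simeq C_{f_1}$ if and only if $f_1\sim cf(aX+b)$ for some $a\in k^\times$, $b\in k$, $c\in\F_p^\times$.

iii) $\Aut_kC_f=G_\infty(f)$, unless $m\mid p+1$ and $C_f\simeq C_{X^m}$. In that case $\Aut_kC_f$ is $\mathrm{PGU}(3,p)$ if $m=p+1$, and otherwise it has a cyclic normal subgroup of order $m$ with quotient $\mathrm{PGL}(2,p)$.
\end{theorem}

Let $f$ be any polynomial and $V$ a finite subgroup of $V_f$. Choose $P_v\in k[X]$ with $f(X+v)-f(X)=\wp P_v$ for $v\in V$. Then
$$\epsilon(v,w)=P_v(X)+P_w(X+v)-P_{v+w}(X)$$
is killed by $\wp$, so it is a $2$-cocycle with values in $\F_p$. Its class $\xi(f)\in H^2(V,\F_p)$ is additive in $f$ and depends only on $\red(f)$. It is unchanged when $f$ is replaced by $f(X+y)$. The automorphisms $\sigma_v:(X,W)\mapsto(X+v,W+P_v)$ satisfy $\sigma_v\sigma_w=\rho^{\epsilon(v,w)}\sigma_{v+w}$. Taking $V=V_f$ gives $G_{\infty,1}(f)\simeq G_{\xi(f)}$.

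By Theorem \ref{stich}, $G_\infty(f)/\langle\rho\rangle$ is a finite group of affine maps. After a translation of $X$ it is $V_f\rtimes\mu_d$, and we then call $f$ \emph{centred}. In that case $\mu_d$ is the group of all $\zeta$ for which $f$ is $\zeta$-homogeneous, and $V_f$ is a vector space over $\F_p(\mu_d)$. The \emph{type of $f$} is $\tau=(d,V_f,\xi(f))$. Since $p\nmid d$, an extension of $V_f\rtimes\mu_d$ by the module $\F_p$ is determined by its restriction to $V_f$. Hence $G_\infty(f)\simeq\Gamma_\tau$.

For $\zeta\in\mu_d\setminus\{1\}$ and $v\in V_f$, the fixed point $v/(1-\zeta)$ of $X\mapsto\zeta X+v$ lies in $V_f$. So for $d>1$ the centred translate of $f$ is unique up to $\sim$. Moreover, \emph{a polynomial which is $\zeta$-homogeneous for some $\zeta\ne1$ is centred}.

When $d=1$ there is no condition on $\xi$. For $p>2$ such a type is determined by $n$, the rank of $\omega$, whether $\lambda=0$, and whether $\lambda$ vanishes on the radical of $\omega$. For $p=2$ it is an isomorphism class of quadratic forms over $\F_2$. The remaining types are as follows.

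\begin{lemma}\label{types}
The types with $d>1$ are those with $\xi=0$ and those of the following three kinds.
\begin{itemize}
\item[\rm(C)] $p>2$, $m\equiv1\bmod d$, $q=p$, $\omega=0$ and $\lambda\ne0$.
\item[\rm(S)] $p>2$, $m\equiv2\bmod d$, $\lambda=0$ and $\omega=\Tr_{\F_q/\F_p}H$, where $H\neq0$ is $\F_q$-bilinear and alternating.
\item[\rm(U)] $e$ is even, $m\equiv1+p^{e/2}\bmod d$, $\lambda=0$ and $\omega=\Tr_{\F_q/\F_p}H$, where $H\ne0$ is skew-hermitian. If $p=2$, then $Q(v)=\Tr_{\F_{\sqrt q}/\F_2}H(v,v)$.
\end{itemize}
Within each kind, a type is determined by $d$, $n$ and the rank of $H$.
\end{lemma}

\begin{proof}
Let $\zeta$ generate $\mu_d$. If $\lambda\ne0$, then $\lambda$ vanishes on $(\zeta-\zeta^m)V$, so $\zeta=\zeta^m\in\F_p$.

Write $\omega=\sum_{i\in\Z/e\Z}\Tr H_i$, where $H_i$ is $\F_q$-linear in the first variable and $p^i$-semilinear in the second. This expression is unique, and $\zeta^*$ multiplies $H_i$ by $\zeta^{1+p^i}$. So $H_i\ne0$ implies $\zeta^{1+p^i}=\zeta^m$. This holds for at most one $i$, and it is incompatible with $\zeta=\zeta^m$. Exchanging the variables changes $i$ into $-i$. Hence $i=0$ or $i=e/2$, and $H_i(w,v)^{p^i}=-H_i(v,w)$.

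If $p=2$, then $\zeta^m=1$, which excludes $i=0$. In this case $Q$ is determined by $\omega$, because the only $\zeta$-invariant linear form is zero.

The converse is immediate. Finally, alternating and skew-hermitian forms over a finite field are classified by dimension and rank.
\end{proof}

In all cases $(d,V,c\xi)\simeq(d,V,\xi)$ for $c\in\F_p^\times$. By Theorem \ref{stich} ii), the type therefore depends only on the curve.

\section{Normal form - Realization of types - Moduli}

\subsection{Normal form}\label{snf}

{\noindent\bf Notations.}
Fix a subgroup $V\subset k$ of order $p^n$. Put $T=T(X)=\prod_{v\in V}(X-v)$, a separable additive polynomial. For a linear form $\alpha:V\to\F_p$, let $x_\alpha$ be the additive polynomial of degree $<p^n$ which restricts to $\alpha$ on $V$. If $\alpha\ne0$, it is a multiple of $\prod_{v\in\ker\alpha}(X-v)$, and $\wp x_\alpha$ is a nonzero multiple of $T$.

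For a bilinear form $\beta(v,w)=\sum_i\alpha_i(v)\alpha'_i(w)$ on $V$, put
$$\psi_\beta=\sum_ix_{\alpha'_i}\,\wp x_{\alpha_i}.$$
This depends only on $\beta$. It is a combination of monomials $X^{p^i+p^j}$ with $0\le i,j\le n$, so it is quadratic of conductor at most $1+p^n$.

For $p>2$ put
$$\Phi(X,Z)=\frac{(X+Z)^p-X^p-Z^p}{p},\qquad B(X)=\Phi(X^p,-X).$$
Thus $pB=(X^p-X)^p-X^{p^2}+X^p$ over $\Z$. Congruent polynomials modulo $p$ have congruent $p$-th powers modulo $p^2$. Applying this to the first two terms of $pB(X+Z)$ gives, in characteristic $p$,
\begin{equation}\label{eB}
B(X+Z)-B(X)-B(Z)=\Phi(\wp X,\wp Z)-\wp\,\Phi(X,Z).
\end{equation}
For $p=2$, all terms involving $B$ or $\Phi$ are to be omitted.

\begin{lemma}\label{cond}
If $U$ is reduced of degree $h\ge2$, then $U(T)$ has conductor $1+(h-1)p^n$. If $p>2$ and $\lambda$ is a nonzero linear form on $V$, then $B(x_\lambda)$ has conductor $1+(p-1)p^n$.
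\end{lemma}

\begin{proof}
A polynomial of degree $<pm$ whose derivative has degree $m-1$ has conductor $m$. Now $U(T)$ has degree $hp^n$, and its derivative is a nonzero multiple of $U'(T)$. This gives the first claim. For the second, $x_\lambda$ is separable of degree $p^{n-1}$, we have $\deg B<p^2$, and $B'=X^{p-1}-(X^p-X)^{p-1}$ has degree $p^2-p$.
\end{proof}

\begin{lemma}\label{zero}
One has $V\subset V_f$ and $\xi(f)=0$ on $V$ if and only if $f\sim U(T)+u_1X$, with $u_1\in k$ and $U=\sum_{j\ge2,\,p\nmid j}u_jT^j$. The coefficients $u_j$, $j\geq1$, are unique.
\end{lemma}

\begin{proof}
For $U(T)$ we can take $P_v=0$. For $u_1X$ we can take constants $P_v$ which are additive in $v$. So both have class zero.

Conversely, suppose $\xi(f)=0$. After adding elements of $\F_p$ to the $P_v$, we may assume $\epsilon=0$. The derivative $T'$ is a nonzero constant, and by Euler's trace formula $\theta=X^{p^n-1}/T'$ satisfies $\sum_{v}\theta(X+v)=1$. Then $P=-\sum_vP_v(X)\theta(X+v)$ satisfies $P(X+w)-P(X)=P_w$ for all $w\in V$. So $f-\wp P$ is $V$-invariant and lies in $k[T]$. Reduce it in $k[T]$, and replace the term of degree one in $T$ by an equivalent multiple of $X$.

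Uniqueness follows from Lemma \ref{cond}.
\end{proof}

\begin{lemma}\label{classes}
The polynomials $\psi_\beta$ and $B(x_\lambda)$ are $V$-invariant up to $\sim$. The class of $\psi_\beta$ is that of the cocycle $\beta$. The class of $B(x_\lambda)$ has commutator form $0$ and power map $\lambda$.
\end{lemma}

\begin{proof}
For $x_{\alpha'}\wp x_\alpha$ we can take $P_v=\alpha'(v)x_\alpha$, and then $\epsilon(v,w)=\alpha(v)\alpha'(w)$.

For $B(x_\lambda)$, identity \eqref{eB} allows us to take $P_v=-\Phi(x_\lambda,\lambda(v))$. The cocycle is then pulled back from $\F_p$ by $\lambda$, so $\omega=0$. Over $\Z$ we have
$$\sum_{i=0}^{p-1}\Phi(X+iZ,Z)=\frac{(X+pZ)^p-X^p}{p}-Z^p\equiv-Z^p\bmod p.$$
Hence $\sigma_v^p=\rho^{\lambda(v)}$.
\end{proof}

Let $\xi\in H^2(V,\F_p)$. Take $\beta=\omega/2$ if $p>2$, and any bilinear $\beta$ with $\beta(v,v)=Q(v)$ if $p=2$. Define $\phi_{V,\xi}$ to be $\red(B(x_\lambda)+\psi_\beta)$ with its term of degree one deleted. By Lemmas \ref{zero} and \ref{classes}, it has class $\xi$.

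For $p=2$ it does not depend on $\beta$. Indeed, the difference of two choices has class zero and conductor at most $1+2^n$. By Lemmas \ref{zero} and \ref{cond} it is a multiple of $X$, hence zero.

The construction is therefore canonical. For $\zeta\in k^\times$ and $c\in\F_p^\times$ we have
\begin{equation}\label{enat}
\phi_{V,\xi}(\zeta X)=\phi_{\zeta^{-1}V,\,\zeta^*\xi}(X),\qquad \phi_{V,c\xi}=c\,\phi_{V,\xi}.
\end{equation}
It also commutes with the action of $F$ on coefficients. In particular, if $F(V)=V$ and $F^*\xi=\xi$, then $T$ and $\phi_{V,\xi}$ lie in $\F_p[X]$.

Applying Lemma \ref{zero} to $f-\phi_{V,\xi(f)}$ gives the normal form.

\begin{proposition}\label{nf}
One has $V\subset V_f$ if and only if
$$f\sim\phi_{V,\xi}+U(T)+u_1X,\qquad U=\sum_{j\ge2,\ p\nmid j}u_jT^j,$$
for some $\xi$ and some $u_j\in k$. These data are unique, and $\xi=\xi(f)$.
\end{proposition}

The \emph{exponent set} $E$ of $f$ relative to $V$ consists of the $j\ge1$ with $u_j\ne0$, together with $p$ if $\lambda\ne0$.

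\begin{corollary}\label{cnf}
i) If all elements of $E$ are quadratic, then $f$ is quadratic.

ii) If $h=\max E\ge3$, then $f$ has conductor $m=1+(h-1)p^n$.

iii) If moreover $\zeta V=V$, then $f$ is $\zeta$-homogeneous if and only if
$$\zeta^h\in\F_p,\qquad\zeta^*\xi=\zeta^h\xi,\qquad\zeta^j=\zeta^h\ \text{ for all }j\in E.$$
\end{corollary}

\begin{proof}
i) An odd prime $p$ is not quadratic, so $\lambda=0$. Each $T^{1+p^i}$ is a product of two additive polynomials, hence quadratic.

ii) This follows from Lemma \ref{cond}, since $\deg U\neq p$.

iii) We have $\zeta^{p^n}=\zeta$, because either $n=0$ or $V$ is a nonzero $\F_p(\zeta)$-vector space. So $\zeta^m=\zeta^h$ and $T(\zeta X)=\zeta T$. Now compare the normal forms of $f(\zeta X)$ and $\zeta^hf$, using \eqref{enat}. If $\lambda\ne0$, the condition for $j=p$ follows from the others, since $\zeta^*\lambda=\zeta^h\lambda$ forces $\zeta=\zeta^h\in\F_p$.
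\end{proof}

\subsection{Translations}\label{str}

Let $f$ be as in Proposition \ref{nf}. Let $y\in k$ and $t=T(y)$, so that $t=0$ if and only if $y\in V$. The polynomial $f(X+y)$ has the same class $\xi$, and we denote the coefficients of its normal form by $u_j(y)$. Write $\wp x_\lambda=aT$, so that $a\neq0$ if and only if $\lambda\neq0$, and put
$$D_t=U(T+t)-U(T)+a^p\Phi(T,t)\in k[T].$$

Let $r$ be a non-quadratic integer which is prime to $p$ or equal to $p$. Write $r=1+\ell p^s$ with $p\nmid\ell$, so that $\ell\geq2$, and put $r^-=r-p^s$. Then
$$r^-\ge2,\qquad p\nmid r^-,\qquad pr^->r,\qquad r^-\ge p\ \text{ if }r>p.$$

\begin{lemma}\label{trans}
Assume that $E$ contains a non-quadratic integer, and let $r$ be the largest one.

i) If $j\ge r^-$ is prime to $p$, then $u_j(y)-u_j$ is the coefficient of $T^j$ in $D_t$.

ii) The exponent set of $f(X+y)$ contains $r$.

iii) If no element of $E$ lies strictly between $r^-$ and $r$, then
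$$u_{r^-}(y)=u_{r^-}+\kappa\,t^{\,r-r^-}$$
with $\kappa\ne0$ independent of $y$. In particular $V_f=V$.
\end{lemma}

\begin{proof}
The difference $\psi_\beta(X+y)-\psi_\beta(X)$ is an additive polynomial plus a constant. So by \eqref{eB}, $f(X+y)-f(X)$ is equivalent to $D_t$ plus a multiple of $X$. For $j\ge2$ it follows that $u_j(y)-u_j$ is the coefficient of $T^j$ in the reduction of $D_t$ in $k[T]$.

A quadratic exponent of $U$ contributes to $D_t$ only an additive polynomial and a constant. The rest of $D_t$ has degree $<r<pr^-$ in $T$. This proves i) and ii).

In iii), only the exponent $r$ contributes to $T^{r^-}$. If $r=p$, then $\kappa=a^p$. Otherwise $\kappa=\binom{r}{p^s}u_r$, and modulo $p$ the binomial coefficient is $r$ for $s=0$ and $\ell$ for $s>0$. Finally, $y\in V_f$ implies $u_{r^-}(y)=u_{r^-}$, hence $t=0$.
\end{proof}

\subsection{Quadratic polynomials and extraspecial groups}

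The description of the wild part in the next proposition is known, see \cite{vdGvdV,BHM} and \cite[\S4.3]{LM}. We include a short proof.

\begin{proposition}\label{quad}
Let $f=\sum_{i=0}^sa_iX^{1+p^i}+bX$ be reduced of degree $m=1+p^s$, and let $A(y)=\sum_i\big(a_iy^{p^i}+(a_iy)^{p^{-i}}\big)$.

i) $V_f=\ker A$ has order $p^{2s}$, the form $\omega$ is non-degenerate, and $\lambda=0$. If $p=2$, then $Q$ has Witt index $s-1$.

ii) Some translate of $f$ has $b=0$. This translate is centred, and $d=\gcd((p-1)m,\,p^t-1)$ with $t=\gcd\{s-i:a_i\ne0\}$.
\end{proposition}

\begin{proof}
We have $f(X+y)-f(X)\sim A(y)X$, and $A(y)^{p^s}$ is a separable additive polynomial of degree $p^{2s}$. This gives $V_f$, and it allows us to make $b=0$. By Corollary \ref{cnf} ii), $\lambda=0$.

Suppose that $\xi(f)$ vanishes on a subspace of dimension $n'$. Lemmas \ref{zero} and \ref{cond} give $p^s=(\deg U-1)p^{n'}$. So $n'\le s$, and $n'<s$ if $p=2$. An alternating form in dimension $2s$ without an isotropic subspace of dimension $s+1$ is non-degenerate. A quadratic form on $\F_2^{2s}$ which vanishes on no subspace of dimension $s$ is non-degenerate of Witt index $s-1$. This proves i).

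Now let $b=0$, and suppose that $f(X+y)$ is $\zeta$-homogeneous with $\zeta\neq1$. Since $\zeta^m\ne\zeta$, its reduction has no term of degree one, so $f(X+y)\sim f$. Thus $f$ is centred. Finally, $f$ is $\zeta$-homogeneous if and only if $\zeta^{(p-1)m}=1$ and $\zeta^{p^{s-i}-1}=1$ whenever $a_i\ne0$.
\end{proof}

The value $t=0$ is realized by $X^m$, and any other permitted value of $t$ by $X^m+X^{1+p^{s-t}}$. Together with the list of types in \S\ref{srev}, this proves Theorem \ref{t2} a), and c) for the quadratic types.

\subsection{Types over the prime field}

\begin{proposition}\label{rat}
For every type $(d,V,\xi)$, one can identify $V$ with an $\F_q$-subspace of $k$ in such a way that

i) $F(V)=V$ and $F^*\xi=\xi$;

ii) if $d>1$ and $V\ne0$, then every $\zeta\in k^\times$ with $\zeta V=V$ and $\zeta^*\xi\in\F_p^\times\xi$ lies in $\F_q$.
\end{proposition}

\begin{proof}
For $\pi\in\F_p[x]$ with $\pi(0)\ne0$, let $K(\pi)$ be the kernel of $\pi(F^e)$ on $k$. It is an $F$-stable $\F_q$-subspace of dimension $\deg\pi$. We shall identify $V$ with some $K(\pi)$.

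Put $\pi_\nu=1+x+\dots+x^\nu$. If $\nu\ge1$ and $\zeta K(\pi_\nu)=K(\pi_\nu)$, then the polynomials $X+X^q+\dots+X^{q^\nu}$ and $\zeta X+\zeta^qX^q+\dots+\zeta^{q^\nu}X^{q^\nu}$ are proportional. So $\zeta\in\F_q$.

Let $V_0$ be the set of vectors in the radical of $\omega$ on which $\lambda$ (or $Q$, if $p=2$) vanishes. It is an $\F_q$-subspace, say of dimension $\nu$, and $\xi$ is pulled back from $V/V_0$. Suppose $\nu>0$ and that $V/V_0$ has been identified with $K(\pi)$ so that i) holds. Take $V=K(\pi_\nu\pi)$, with the class pulled back by the surjection $\pi_\nu(F^e):V\to K(\pi)$. Then i) holds. So does ii), because $\zeta$ must preserve $V_0=K(\pi_\nu)$. We may therefore assume $V_0=0$ and $V\ne0$.

\medskip
{\it Case $d>1$.} For kind (C), take $V=\F_p$. For kinds (S) and (U), let $\nu=\dim_{\F_q}V$, which is even for (S). Put $\pi=(1+x)\pi_\nu$ if the kind is (U) and $\nu$ is even, and $\pi=\pi_\nu$ otherwise. Then $\pi$ is palindromic, and its degree $N$ is even for (S) and odd for (U). We can therefore write
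$$F^{-eN/2}\pi(F^e)=\sum_{i\ge0}a_i(F^i+F^{-i}),\qquad a_i\in\F_p.$$
Here $i\equiv0\bmod e$ for (S), in which case $p>2$, and $i\equiv e/2\bmod e$ for (U).

Put $f_0=\sum a_iX^{1+p^i}$. Then $f_0(\zeta X)=\zeta^mf_0(X)$ for $\zeta\in\mu_d$. By Proposition \ref{quad}, $V_{f_0}=K(\pi)$ and $\xi(f_0)$ is non-degenerate. This class is of the required kind, and it is $F$-invariant since $f_0\in\F_p[X]$.

If $\pi\neq\pi_\nu$, then $\pi_\nu(-1)=1$, so $K(\pi)=K(1+x)\oplus K(\pi_\nu)$. This sum is orthogonal. Indeed $F^e$ is an isometry, so for $v\in K(1+x)$ and $w\in K(\pi_\nu)$ we have
$$0=\omega(v,\pi_\nu(F^e)w)=\pi_\nu(-1)\,\omega(v,w).$$
In all cases $\xi(f_0)$ is thus non-degenerate on $K(\pi_\nu)$. By Lemma \ref{types} we can take $V=K(\pi_\nu)$.

\medskip
{\it Case $d=1$.} Here $e=1$. No nonzero polynomial of degree $<\deg\pi$ in $F$ kills $K(\pi)$, so $K(\pi)\simeq\F_p[x]/(\pi)$ with $x$ acting as $F$. It suffices, then, to find an automorphism of $(V,\xi)$ which makes $V$ a cyclic module.

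Let $p>2$, and let $\omega$ have rank $2\nu$. On $M_\nu=\F_p[x]/(x^{2\nu}+1)$, consider the symplectic form with hyperbolic pairs $(x^i,x^{i+\nu})$, $0\le i<\nu$. It is invariant under $x$. There are three possibilities.
\begin{itemize}
\item $n=2\nu$ and $\lambda=0$. Take $V=M_\nu$.
\item $n=2\nu$ and $\lambda\ne0$. Take the orthogonal sum of $M_{\nu-1}$ and the plane $\F_p[x]/((x-1)^2)$, equipped with a nonzero alternating form. Let $\lambda$ be evaluation at $1$ on the second summand.
\item $n=2\nu+1$ and $\lambda$ is nonzero on the radical. Take $V=M_\nu\oplus\F_p[x]/(x-1)$, with $\lambda$ the second projection.
\end{itemize}
These modules are cyclic, because $1$ is not a root of any $x^{2i}+1$.

Let $p=2$. Again there are three possibilities.
\begin{itemize}
\item $n=2\nu$ and $Q$ has Witt index $\nu-1$. Take $V=V_{f_0}$ with $f_0=X^{1+2^\nu}$.
\item $n=2\nu$ and $Q$ has Witt index $\nu$. Take $Q=\sum_{i=1}^\nu z_iz_{i+\nu}$ on $\F_2^n$, with the cyclic shift of coordinates.
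\item $n=2\nu+1$, where there is a single class. Take $Q=\sum_{i<j}z_iz_j+(\nu+1)\sum_iz_i$ on $\F_2^n$, with the cyclic shift. The radical of $\omega$ is spanned by $(1,\dots,1)$, and $Q(1,\dots,1)=1$. \qedhere
\end{itemize}
\end{proof}

\subsection{Realization of the types}

We now prove Theorem \ref{t2} b) and c), and then Theorem \ref{t1}. Note that $m\equiv h\bmod d$ when $m=1+(h-1)p^n$, because $d$ divides $p^n-1$. For a subset $J'\subset J$ put
$$d(J')=\gcd\big((p-1)h,\ h-j\ (j\in J')\big).$$

Suppose $d>1$ and $V\subset k$, and let $\zeta\in k^\times$, with $\zeta\in\F_q$ if $n>0$. Then $\zeta^{d^*}=1$ is equivalent to
\begin{equation}\label{estar}
\zeta^{d(J)}=1\qquad\text{and}\qquad\zeta^*\xi=\zeta^h\xi.
\end{equation}
Indeed, for kinds (S) and (U), $\zeta^*$ multiplies $H$ by $\zeta^{1+p^i}$. For kind (C) we have $1\in J$, so the first condition gives $\zeta=\zeta^h\in\F_p$ and implies the second.

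\begin{proposition}\label{nec}
The type of a non-quadratic polynomial satisfies {\rm(T1)}, {\rm(T2)} and {\rm(T3)}.
\end{proposition}

\begin{proof}
Take $f$ centred, and use its normal form relative to $V=V_f$. By Corollary \ref{cnf}, $E$ contains a non-quadratic integer, $h=\max E$ satisfies (T1), and $E\setminus\{p\}\subset J$. This also gives (T2).

If $d>1$, then by \eqref{estar} and Corollary \ref{cnf} iii), $f$ is $\zeta$-homogeneous for all $\zeta\in\mu_{d^*}$. So $d^*=d$.

Finally, suppose $h=3$ and $\omega=0$. Then $p>2$, and by Lemma \ref{trans} iii) some translate of $f$ has $u_2=0$. Since $(-1)^*\xi=-\xi$, this translate is $(-1)$-homogeneous. So $d>1$.
\end{proof}

\begin{proposition}\label{suff}
Let $(d,V,\xi)$ be a type satisfying {\rm(T1)} and {\rm(T2)}. There is a non-quadratic $f\in\F_p[X]$ of conductor $m$ with $G_{\infty,1}(f)\simeq G_\xi$. If {\rm(T3)} holds, one can take $f$ of type $(d,V,\xi)$.
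\end{proposition}

\begin{proof}
Embed $V$ in $k$ as in Proposition \ref{rat}. We shall choose $J'\subset J$, containing $h$ if $h\ne p$, and take the polynomial
$$f=\phi_{V,\xi}+U(T)+u_1X$$
with $u_j=1$ for $j\in J'$ and $u_j=0$ otherwise. It lies in $\F_p[X]$. By Corollary \ref{cnf}, it has conductor $m$ and is $\zeta$-homogeneous for all $\zeta\in\mu_d$.

In each case we shall show that $V_f=V$. Then $G_{\infty,1}(f)\simeq G_\xi$. Also $f$ is non-quadratic, since $|V_f|<m-1$, whereas a quadratic polynomial has $|V_f|=(m-1)^2$.

\medskip
{\bf A. The case $d=1$.} Choose $J'$ and $r$ as follows.
\begin{itemize}
\item If $h$ is non-quadratic, let $r=h$ and $J'=\{1,h\}\cap J$. Add $2$ to $J'$ if $p>2$ and $h>3$.
\item If $h$ is quadratic and $\lambda\ne0$, let $r=p$ and $J'=\{1,h\}$.
\item If $h$ is quadratic and $\lambda=0$, let $r\in J$ be non-quadratic and $J'=\{1,r,h\}$.
\end{itemize}
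In each case $r$ is the largest non-quadratic element of $E$, and $E$ contains no $j$ with $r^-\le j<r$. So $V_f=V$ by Lemma \ref{trans}.

Assume (T3), and suppose that $f(X+y)$ is $\zeta$-homogeneous with $\zeta\ne1$. Then $\zeta V=V$. The exponent set of $f(X+y)$ contains $r$, and $\zeta^{r^-}\ne\zeta^r$ because $r-r^-$ is a power of $p$. By Corollary \ref{cnf} iii), $u_{r^-}(y)=0$. As $u_{r^-}=0$, Lemma \ref{trans} iii) gives $y\in V$. So $f$ itself is $\zeta$-homogeneous, and $1\in J'$ gives $\zeta^{h-1}=1$.

This is impossible if $h$ is quadratic. It is impossible if $p=2$, since then $\zeta^h=1$. It is impossible if $2\in J'$, since then $\zeta^{h-2}=1$. There remains the case $h=3$, where $\zeta=-1$. Then $\omega=\zeta^*\omega=\zeta^3\omega=-\omega$, contrary to (T3). So $f$ has type $(1,V,\xi)$.

\medskip
{\bf B. The case $d>1$.} It is enough to choose $J'$ so that
\begin{equation}\label{egoal}
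V_f=V\qquad\text{and}\qquad d(J')=d(J).
\end{equation}
Indeed, $f$ is centred. If it is $\zeta$-homogeneous, then $\zeta V=V$ and $\zeta^*\xi=\zeta^h\xi$. By Proposition \ref{rat} ii), $\zeta\in\F_q$ if $n>0$. By Corollary \ref{cnf} iii), $\zeta$ satisfies \eqref{estar}, so $\zeta\in\mu_{d^*}$. Under (T3), $f$ therefore has type $(d,V,\xi)$.

We have $d\mid d(J)\mid d(J')$. So the second condition in \eqref{egoal} holds if $J'=J$ or if $d(J')=d$. We distinguish three cases.

\medskip
{\it 1. $h$ is quadratic.} Take $J'=J$. Since $d\nmid h-1$, we have $\lambda=0$. By (T2), $J$ has a second largest element $r$, with $r\ge3$, and $r\ge7$ if $p=2$.

If $p>2$, then $h\equiv1\bmod p$ and $r$ is $h-d$ or $h-2d$. So $r\not\equiv1\bmod p$, whence $r$ is non-quadratic and $r^-=r-1$. If $p=2$, then $r=h-2d\equiv3\bmod4$, whence $r$ is non-quadratic and $r^-=r-2$. In both cases Lemma \ref{trans} iii) gives $V_f=V$.

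\medskip
{\it 2. $h$ is non-quadratic and $p=2$.} Here $d\mid h$. Take $J'=\{d,h\}$, so that $d(J')=d$. Either $d=h$ or $d\le h/3<h^-$. So Lemma \ref{trans} iii) applies with $r=h$.

\medskip
{\it 3. $h$ is non-quadratic and $p>2$.} Write $h=1+\ell p^s$ with $p\nmid\ell$ and $\ell\geq2$. First try $J'=J$. If $V_f=V$ we are done, so suppose $V_f\ne V$.

Since $m$ is not quadratic, neither is $f$. By Corollary \ref{cnf}, applied to $V_f$, the order of $V_f$ divides $m-1$. As $V_f/V$ is a nonzero $\F_q$-vector space, $q$ divides $p^s$. In particular $h\equiv1\bmod p$ and $d\le q-1\le p^s-1$.

Let $j_1$ be the second largest element of $J$. It is $h-d$ unless $d\equiv1\bmod p$. In the latter case $d\ne q-1$, so $2d\le q-1$, and $j_1=h-2d$. Either way
$$h^-\le j_1-1<h-1,\qquad p\nmid j_1(j_1-1).$$
By Lemma \ref{trans} i),
$$u_{j_1-1}(y)-u_{j_1-1}=j_1t+\binom{h}{j_1-1}t^{\,h-j_1+1}.$$
By Lucas' theorem, $\binom hj\equiv0\bmod p$ for $h^-<j<h-1$. Since $V_f\ne V$, the right side has a nonzero root $t$. So we must have $j_1=h^-+1$.

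Now take instead $J'=J\setminus\{j_1\}$. For this choice, Lemma \ref{trans} iii) applies with $r=h$ and gives $V_f=V$. It remains to show that $d(J')=d$.

Put $\delta=h-j_1=p^s-1$. Either $\delta=d$, or $\delta=2d$ and $d\equiv1\bmod p$. The second possibility forces $p=3$. For $0\le i\le\ell$, the integer $h-i\delta$ is positive and congruent to $1+i$ modulo $p$.

Suppose $\ell\ge3$. If $p\ge5$, then $J'$ contains $h-2\delta$ and $h-3\delta$. If $p=3$, then $\ell\geq4$ and $J'$ contains $h-3\delta$ and $h-4\delta$. So $d(J')$ divides $\delta$. If $\delta=2d$, then $J'$ also contains $h-3d$. In all cases $d(J')=d$.

Suppose $\ell=2$. Then $h=3+2\delta$, so $d$ divides $3(p-1)$. The case $\delta=2d$ would give $d\mid6$ and $d\equiv1\bmod3$, i.e.\ $d=1$. So $d=p^s-1$, which forces $s=1$, $d=p-1$ and $h=1+2p$. If $p\ge5$, then $3\in J'$, and $d(J')$ divides $\gcd(2(p-1),(p-1)h)=p-1$. If $p=3$, then $1\in J'$, and $d(J')$ divides $\gcd(6,14)=2$.
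\end{proof}

The reduction of a polynomial in $\F_p[X]$ lies in $\F_p[X]$. So Propositions \ref{nec} and \ref{suff} complete the proof of Theorem \ref{t2} b) and c).

\begin{proof}[Proof of Theorem \ref{t1}]
Write $G\simeq G_\xi$. Then $\lambda\ne0$ if and only if $p>2$ and $G$ has exponent $p^2$. The least non-quadratic integer prime to $p$ is $h_0$. So c) says exactly that $(1,V,\xi)$ satisfies (T1) and (T2), and conditions (T1) and (T2) for any $d$ imply c). Proposition \ref{nec} now shows that a) implies c), and Proposition \ref{suff} that c) implies b). Clearly b) implies a).
\end{proof}

\subsection{Application to the moduli space of curves}

\begin{proof}[Proof of Theorem \ref{t2} d)]
First let $\tau=(d,V,\xi)$ be as in b). Let $\mathcal P$ be the variety of pairs $(\iota,(u_j)_{j\in J})$, where $\iota:V\to k$ is injective and $\F_q$-linear, and $u_h\ne0$ if $h\in J$. It is a nonempty open subset of an affine space of dimension $n/e+|J|$. Each point of $\mathcal P$ defines a normal form $f$ of conductor $m$, and $G_\infty(f)$ contains a copy of $\Gamma_\tau$.

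The coefficients of $T$ and of the $x_\alpha$ are regular functions of $\iota$. After pulling back by a power of the Frobenius morphism of $\mathcal P$, which is bijective, the coefficients of $\red(f)$ are regular as well, and the leading one is invertible. We obtain a smooth family of pointed curves $(C_f,\infty)$ over $\mathcal P$. Its automorphism scheme is finite and unramified \cite[Theorem 1.11]{DM}, so $|G_\infty(f)|$ is upper semicontinuous. Hence the locus $\mathcal P^0$ where $|G_\infty(f)|=|\Gamma_\tau|$ is open.

By Proposition \ref{nf} and Corollary \ref{cnf}, the points of $\mathcal P^0$ give exactly the centred polynomials of type $\tau$, up to $\sim$. So $\mathcal P^0$ is nonempty. Its image in $M_g$ is the set of curves of type $\tau$, which is therefore irreducible and constructible.

A given $f$ comes from only finitely many points of $\mathcal P^0$, since $\iota(V)=V_f$. By Theorem \ref{stich} ii), the centred polynomials defining the same curve as $f$ are, up to $\sim$, the $cf(aX)$ if $d>1$ and all the $cf(aX+b)$ if $d=1$. These actions have finite stabilizers. So the fibres of $\mathcal P^0\to M_g$ have dimension $1$ if $d>1$ and $2$ if $d=1$, which gives the formula.

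Now let $\tau$ be as in a). By Proposition \ref{quad}, the curves of type $\tau$ are given by a nonempty open subset of the space of polynomials $\sum a_iX^{1+p^i}$. Here $0\le i\le s$ and $i\equiv s\bmod e$, with $i\ne0$ if $p=2$. Translations change only the term of degree one. So two such polynomials define the same curve if and only if they are related by $f\mapsto cf(aX)$, and the formula follows.
\end{proof}

\subsection{Application}

Theorem \ref{t1} gives the exact value, for each conductor, of the maximum bounded in \cite[Theorem 1.1 d)]{LM}.

\begin{corollary}
Let $m=1+\ell p^s$ be prime to $p$, with $\ell>1$ and $p\nmid\ell$. The maximum of $|G_{\infty,1}(f)|$ in conductor $m$ is $p^{s+1}$ if $p\nmid\ell+1$ or $\ell=p-1$, and it is $p^s$ otherwise.
\end{corollary}

\begin{proof}
No polynomial of conductor $m$ is quadratic, so $n\le s$. For $n=s$ we have $h=\ell+1$, which Theorem \ref{t1} allows exactly in the stated cases. Otherwise $s\ge1$, and $n=s-1$, $h=1+\ell p$ is allowed.
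\end{proof}

For $p=2$ the curves $C_f$ are the hyperelliptic curves of $2$-rank zero, and the answer is particularly simple.

\begin{corollary}
Let $p=2$. A type is the type of a non-quadratic polynomial if and only if $2g=(h-1)2^n$ for an odd integer $h$, and $(d,h)$ is none of
$$(1,3),\qquad(1,5),\qquad(3,9),\qquad(1+2^i,1+2^i)\ \ (i\ge1).$$
The reduced automorphism group is then $V\rtimes\mu_d$.
\end{corollary}

\begin{proof}
Here $d\mid h$ and $J=\{d,3d,\dots,h\}$, so (T3) follows from (T1) and (T2). The integers $d$ and $3d$ are both quadratic only for $d=1$ and $d=3$. Hence (T2) fails exactly for the listed pairs.
\end{proof}

For $g\le6$ this corollary and Theorem \ref{t2} a) agree with the table in \cite{YH}. For $g\ge3$, the type $(1,0,0)$ occurs, and it is open and dense among all polynomials of degree $2g+1$. So the generic group is $\Z/2\Z$, as predicted by Conjecture 1 of \cite{YH}. The wild part of this statement is already in \cite[\S4.1]{LM}.

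We end with the conductor $m=25$ for $p=2$, which is considered in \cite[\S4.7]{LM}. The complete list is the following.
$$
\begin{array}{c|c|c|l|c}
n&h&d&\Aut_kC_f&\text{dimension}\\ \hline
0&25&1&\Z/2\Z&11\\
0&25&5&\Z/10\Z&2\\
0&25&25&\Z/50\Z&0\\
1&13&1&(\Z/2\Z)^2,\ \ \Z/4\Z&6\\
2&7&1&(\Z/2\Z)^3,\ \ \Z/2\Z\times\Z/4\Z,\ \ D_8,\ \ Q_8&4
\end{array}
$$
Take $V=\F_4$ and $T=X^4+X$. Then
$$T^7\sim X^{25}+X^{19}+X^{13}+X^{11}+X^5+X.$$
On $V$, the polynomials $X^3$ and $X^5$ have $Q(v)=v^3$ and $Q(v)=v^2+v$ respectively. Adding their linear combinations to $T^7$ gives the four groups of order $8$. In particular the curve
$$W^2+W=X^{25}+X^{19}+X^{13}+X^{11}+X^3$$
is defined over $\F_2$, has the least possible conductor, and has automorphism group $D_8$.

\end{document}
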